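\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\title{A short proof of Guerrieri's characterization of the reciprocal complements that are DVRs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $R(D)$ be the ring of finite sums of reciprocals of nonzero elements of an integral domain $D$. Guerrieri proved that $R(D)$ is a DVR exactly when inverting the Egyptian elements of $D$ produces a polynomial ring in one variable over a field, or equivalently a Euclidean domain that is not a field. We give a short proof that uses no structure theory of $R(D)$. We also shorten the proofs of his theorems on prime ideals, on Krull dimension and on semigroup algebras.
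\end{abstract}

\section{Introduction}

Let $D$ be an integral domain with quotient field $F$. The finite sums of fractions $\frac1d$, with $0\neq d\in D$, form a subring $R(D)$ of $F$, called the \emph{reciprocal complement} of $D$. A nonzero element of $D$ is \emph{Egyptian} if it lies in $R(D)$, and $D$ is \emph{Egyptian} if $D\subseteq R(D)$.

The terminology is due to Guerrieri, Loper and Oman \cite{GLO}, who carried Egyptian fractions from $\mathbb Z$ to arbitrary domains. (They require distinct denominators, and show in \cite[Theorem 2]{GLO} that this makes no difference.) Epstein \cite{Eps} introduced $R(D)$ and proved that it is a DVR when $D$ is Euclidean and not Egyptian. Epstein, Guerrieri and Loper \cite{EGL} proved that $R(D)$ is always local. For later work, see the survey \cite{EG} and Spirito's papers \cite{Sp1,Sp2}.

Our subject is the characterization announced in the abstract of Guerrieri's article \cite{Gue}, which we take as its main theorem. Suppose that $D$ is not Egyptian and let $E$ be its set of Egyptian elements. By \cite[Theorem 6.1]{Gue}, $R(D)$ is a DVR if and only if $E^{-1}D$ is Euclidean, if and only if $E^{-1}D$ is a polynomial ring in one variable over a field.

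The only earlier proof we know is the original one, to which \cite{EG} also refers. Starting from the valuation of $R(D)$, it constructs a division algorithm on $E^{-1}D$. The dividend and divisor are expanded in powers of a uniformizer, and a triangular system is solved for the coefficients of the quotient. This uses the locality of $R(D)$, the description of its units, and the fact that its primes are generated by reciprocals. The converse is quoted from \cite[Theorem 2.10]{Eps}. There an induction based on Fibonacci's algorithm shows that $R(D)$ is a valuation ring, and two further arguments show that its maximal ideal is principal and that the powers of this ideal meet in zero.

In Section 2 we obtain both directions from the single identity
$$R(D)=K+y^{-1}R(D),$$
where $K$ is a field and $y$ is a smallest nonzero nonunit of $E^{-1}D$. No division algorithm has to be constructed, and none of the results just listed is needed. That section contains the whole proof.

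The remaining sections are independent of Section 2 and treat three other principal results of \cite{Gue}. In Section 3 we describe the primes of a finite-dimensional $R(D)$, and prove that $\dim R(D)\le\dim D$ for finitely generated algebras over a field. In Section 4 we compute $R(D)$ for a class of semigroup algebras. All the proofs rely only on textbook commutative algebra.

\section{Reciprocal complements that are DVRs}

Throughout the article we write $R=R(D)$. In this section $D$ is not Egyptian, $E$ is its set of Egyptian elements, and
$$A=E^{-1}D,\qquad K=A\cap R.$$

We first check the usual reduction to $A$, which is due to \cite[Proposition 2.2]{EGL}. Let $0\ne d\in D$ and $e\in E$. The reciprocal of $\frac de$ is $e\cdot\frac1d\in R$, so $R(A)=R$. If $\frac de\in K$, then $d=e\cdot \frac de\in E$ and hence $\frac ed\in K$, so $K$ is a field. Every unit of $A$ is the reciprocal of its inverse, and so lies in $K$. Thus $A\setminus K$ is the set of nonzero nonunits of $A$. It is not empty, since $D\not\subseteq R$.

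\begin{lemma}\label{key}
Let $y\in A\setminus K$ satisfy $\frac yx\in R$ for every $x\in A\setminus K$. Then
$$R=K+y^{-1}R\qquad\text{and}\qquad A\cap R[y]=K[y].$$
\end{lemma}

\begin{proof}
The reciprocal of a nonzero $x\in A$ lies in $K$ if $x\in K$, and in $y^{-1}R$ otherwise. Taking sums gives the first equality. Hence $yR=Ky+R$, so the additive group $K[y]+R$ is stable under multiplication by $y$ and therefore equals $R[y]$. Since $K[y]\subseteq A$, we get $A\cap R[y]=K[y]+(A\cap R)=K[y]$.
\end{proof}

A \emph{Euclidean function} on $A$ is a map $f$ from $A\setminus\{0\}$ to a well-ordered set such that, for $a,b\in A$ with $b\ne0$, one can write $a=qb+r$ in $A$ with $r=0$ or $f(r)<f(b)$. In \cite{Gue}, $f$ is required to take integer values and to satisfy $f(ab)\geq f(a)$. This is a special case, because the values are then bounded below by $f(1)$. The following proof works with either definition.

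\begin{thm}[{\cite[Theorem 6.1]{Gue}}]\label{main}
For a non-Egyptian integral domain $D$, the following are equivalent:
\begin{enumerate}
\item[(1)] The ring $R=R(D)$ is a DVR.
\item[(2)] The ring $A=E^{-1}D$ is Euclidean.
\item[(3)] The ring $A$ is isomorphic to $k[X]$ for some field $k$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (3). The valuation $v$ of $R$ takes negative integer values on $A\setminus K=A\setminus R$. Choose $y\in A\setminus K$ with $v(y)$ largest. Then Lemma \ref{key} applies. Since $v(y)<0$ we have $R[y]=F$, so $A=K[y]$. As $A$ is not a field, $y$ is transcendental over $K$.

\smallskip
(3) $\Rightarrow$ (2). The degree is a Euclidean function.

\smallskip
(2) $\Rightarrow$ (1). Let $f$ be a Euclidean function and choose $y\in A\setminus K$ with $f(y)$ least. Dividing any $x\in A\setminus K$ by $y$ gives $x=qy+c$ with $c\in K$, and hence $q\neq0$. So
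$$\frac yx=\frac1q-\frac{c}{qx}\in R,$$
and Lemma \ref{key} applies again.

Suppose that $A\neq K[y]$, and choose $z\in A\setminus K[y]$ with $f(z)$ least. Remainders on division by $z$ lie in $K[y]$, so the map $K[y]\to A/zA$ is onto. It is not injective: $K[y]$ is a domain but not a field, whereas nonzero primes of the PID $A$ are maximal. Thus $az\in K[y]$ for some nonzero $a\in A$. Then $z=az\cdot\frac1a\in A\cap R[y]=K[y]$, a contradiction.

Hence $A=K[y]$. The ring $R[y]$ now contains $A$ and all its reciprocals, so $R[y]=F$. Put $t=y^{-1}$, a nonunit of $R$. From $R=K+tR$ we get $R/tR\cong K$, so $t$ is a prime element. Since $R[t^{-1}]=F$, every nonzero element of $R$ divides a power of $t$, and is therefore a unit times a power of $t$. So $R$ is a DVR.
\end{proof}

\begin{rem}
Lemma \ref{key} is a form of the classical device of subtracting the polar part of a function at its only pole. In (2) $\Rightarrow$ (1), the use of a least nonunit goes back to Motzkin \cite{Mot}. The formula for $\frac yx$ is a single step of Fibonacci's algorithm and appears in the proof of \cite[Theorem 2.10]{Eps}. The choice of $z$ is modelled on the proof of \cite[Proposition 2.11]{Eps}.
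\end{rem}

\section{Prime ideals and Krull dimension}

In this section $D$ is any integral domain, and a \emph{reciprocal} is a fraction $\frac1x$ with $0\neq x\in D$. The statement of the next lemma combines \cite[Proposition 2.8]{EGL} and \cite[Theorem 2.16]{Gue}. We prove it first and deduce locality from it, which avoids the double induction in \cite[Lemma 2.3]{EGL}.

\begin{lemma}\label{split}
Let $\p$ be a prime ideal of $R$ and let $L=D\cap R_\p$. Then $R=R(L)\oplus\p$, every reciprocal outside $\p$ lies in $R(L)$, and $\p$ is generated by reciprocals.
\end{lemma}

\begin{proof}
If $\frac1x\notin\p$, then $x\in L$. Hence $R=R(L)+P$, where $P\subseteq\p$ is the additive group generated by the reciprocals in $\p$. The nonzero elements of $L$ are units of $R_\p$, so $R(L)$ lies in a subfield of $R_\p$. Thus $R(L)\cap\p=0$, and it follows that $P=\p$.
\end{proof}

\begin{cor}[{\cite[Theorem 2.4]{EGL}, \cite[Proposition 2.7]{Gue}}]\label{local}
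The ring $R$ is local. For each nonzero $x\in D$, there is a largest prime $\p_x$ of $R$ not containing $\frac1x$.
\end{cor}

\begin{proof}
Apply Lemma \ref{split} to a maximal ideal $\m$. Then $R(L)\cong R/\m$ is a field, so every reciprocal outside $\m$ is a unit of $R$. Every prime is generated by reciprocals that are nonunits, and so lies in $\m$.

The localization of $R$ at the powers of $\frac1x$ consists of the sums of fractions $\frac{x^n}{d}$ with $0\ne d\in D$. It is therefore $R(D[x^{-1}])$, which is local by the first part. Its maximal ideal contracts to the required prime $\p_x$.
\end{proof}

\begin{thm}[{\cite[Theorem 2.12]{Gue}}]\label{primes}
If $\dim R<\infty$, then every prime $\p$ of $R$ equals $\p_x$ for some nonzero $x\in D$. In particular, some nonzero element of $R$ lies in every nonzero prime.
\end{thm}

\begin{proof}
The primes $\p_x$ with $\frac1x\notin\p$ all contain $\p$. Since $\dim R<\infty$, we can choose a minimal one. If $\p_x\neq\p$, Lemma \ref{split} gives a reciprocal $\frac1z\in\p_x\setminus\p$. Then $\frac1{xz}\notin\p$, and $\p_{xz}\subsetneq\p_x$ because $\p_{xz}$ contains neither $\frac1x$ nor $\frac1z$. This contradicts minimality. Finally, if $(0)=\p_x$, then every nonzero prime contains $\frac1x$.
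\end{proof}

The passage from $x$ to $xz$ comes from \cite{Gue}. As noted in \cite{EG}, the first assertion needs only $\dim R/\p<\infty$.

The next theorem is proved in \cite{Gue} by an induction involving the primes $\p_x$ and a change of base field. It is in fact a case of the classical bound of Krull dimension by transcendence degree \cite[Theorem 5.5]{Kem}, whose proof we include.

\begin{thm}[{\cite[Theorem 3.2]{Gue}}]\label{dim}
If the domain $D$ is finitely generated over a field $k$, then $\dim R\le\dim D$.
\end{thm}

\begin{proof}
We have $k\subseteq R\subseteq F$, and $\dim D=\operatorname{trdeg}_kF$ by \cite[Theorem 5.6]{Mat}. So it suffices to show that, for a chain of primes $0=\p_0\subsetneq\dots\subsetneq\p_n$ in any domain containing $k$, elements $t_i\in\p_i\setminus\p_{i-1}$ are algebraically independent over $k$.

By induction on $n$, the images of $t_2,\dots,t_n$ modulo $\p_1$ are algebraically independent. Suppose that $H(t_1,\dots,t_n)=0$ for a nonzero polynomial $H$ over $k$. After cancelling a power of $t_1$, we may assume that $H(0,X_2,\dots,X_n)\neq0$. Reduction modulo $\p_1$ gives a contradiction.
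\end{proof}

\section{A class of semigroup algebras}

In this section $k$ is a field of characteristic zero and $G$ is a totally ordered abelian group. Let $S\subseteq G_{\ge0}$ be a monoid containing a positive multiple of every element of $G_{\geq0}$, and let $D=k[X^s\mid s\in S]$. When $S$ generates $G$, the hypothesis on $S$ says that $k[G_{\ge0}]$ is the integral closure of $D$. Following \cite{Gue}, let $S'$ be the monoid generated by the elements
\begin{equation}\label{gens}
s+(s-s_1)+\dots+(s-s_n),\qquad n\ge0,\quad s,s_i\in S,\quad s_i<s,
\end{equation}
where the $s_i$ need not be distinct. Write $T^g=X^{-g}$. Let $B$ and $B'$ be the local rings obtained from $k[T^g\mid g\in S]$ and $k[T^g\mid g\in S']$ by inverting the elements with nonzero constant term.

As in \cite{Gue}, we vary the coefficients of a denominator in order to isolate monomials. Nakayama's lemma lets us do this without clearing denominators.

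\begin{thm}[{\cite[Theorem 4.8]{Gue}}]
With this notation, $R(D)=B'$.
\end{thm}

\begin{proof}
Let $\m$ be the maximal ideal of $B$. Each $T^g$ with $g>0$ has a power in $\m$. So a ring obtained by adjoining such monomials to $B$ is integral over $B$, and each of its maximal ideals contains $\m$ and the adjoined monomials. Such a ring is therefore local. In particular, $B'=B[T^g\mid g\in S']$.

Up to nonzero constant factors, the reciprocals of the nonzero elements of $D$ are the fractions
$$\frac{1}{X^s-\sum_i u_iX^{s_i}}=\frac{T^s}{1-\sum_i u_iz_i},\qquad z_i=T^{s-s_i},$$
with $s,s_1,\dots,s_n$ as in \eqref{gens} and $u\in k^n$. Fix $s$ and the $s_i$. The ring $C=B[z_1,\dots,z_n]$ is a finite $B$-module, and it contains $w_u=(1-\sum_i u_iz_i)^{-1}$ by the first paragraph. In $C/\m C$ the $z_i$ are nilpotent, so there we have the finite expansion
$$w_u=\sum_{\alpha\in\mathbb N^n}\frac{(\alpha_1+\dots+\alpha_n)!}{\alpha_1!\cdots\alpha_n!}\,u^\alpha z^\alpha .$$
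Since $k$ has characteristic zero, a $k$-linear form on $C/\m C$ that kills every $w_u$ kills every $z^\alpha$, and so is zero. Hence the $w_u$ span $C/\m C$. By Nakayama's lemma they generate $C$ as a $B$-module.

Now multiply by $T^s$ and let $s$ and the $s_i$ vary. We find that the ring $BR$ is generated as a $B$-module by the $T^g$ with $g$ as in \eqref{gens}. Thus $BR=B'$.

It remains to see that $B\subseteq R$. For $0<s\in S$, the element $T^s\in R$ is a nonunit of $B'$, and hence of $R$. Since $R$ is local by Corollary \ref{local}, every element of $k[T^s\mid s\in S]$ with nonzero constant term is a unit of $R$. So $B\subseteq R$, and $R=BR=B'$.
\end{proof}

\end{document}
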